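\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\cone{\mathcal{C}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}

\title[The Huovinen transform and the triangle inequality]{The Huovinen transform, rectifiability, and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye and Merch\'an proved that a planar measure of positive and finite upper density is rectifiable if its Huovinen transform (with kernel $z^k/|z|^{k+1}$, $k$ odd) has principal values almost everywhere. We give a short, self-contained proof, based on an inequality for triples of points in a normed plane.
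\end{abstract}

\maketitle

\section{Introduction}

A Borel measure on $\C$ is called rectifiable if it is carried by the union of countably many Lipschitz images of $\R$ and a set of zero length. Throughout, $k$ is a fixed odd positive integer, and
$$K(z)=\frac{z^k}{|z|^{k+1}},\qquad z\in\C\setminus\{0\},$$
is the \emph{Huovinen kernel}. We give a new proof of the following theorem of Jaye and Merch\'an \cite[Theorem 1.1]{JM3}.

\begin{thm}\label{PVthm}
Let $\mu$ be a finite Borel measure on $\C$. Assume that, at $\mu$-almost every point $x$,
\begin{equation}\label{density}
0<\limsup_{r\to0}\frac{\mu(B(x,r))}{r}<\infty
\end{equation}
and
\begin{equation}\label{pv}
\lim_{r\to0}\int_{|x-y|>r}K(x-y)\,d\mu(y)\ \text{ exists in }\C.
\end{equation}
Then $\mu$ is rectifiable.
\end{thm}

For measures of positive lower density, this is due to Mattila \cite{M} when $k=1$ and to Huovinen \cite{H} for general $k$. Tolsa \cite{To1} removed the lower density hypothesis for $k=1$ by means of Menger curvature. He later \cite{To2} did the same for the Riesz transforms, which had been studied by Mattila and Preiss \cite{MP}.

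For $k\geq3$, the only earlier proof of Theorem \ref{PVthm} known to us is the one in \cite{JM3}, which builds on \cite{To2}. It starts from the non-homogeneous $Tb$ theorem \cite{NTV}, the classification of symmetric measures \cite{H,JM1}, and the main result of \cite{JM2}. A modified density is then used to locate a flat ball of almost maximal density, and an approximating Lipschitz graph is built by the method of David--Semmes and L\'eger \cite{DS,L}. Finally, the transform of $\mu$ is compared with that of arclength on the graph, which is estimated with Calder\'on commutators and the Fourier transform.

None of these steps is needed below. We use no boundedness theorem for any singular integral, and we quote only textbook results, such as those in Section \ref{prelim}.

\subsection{Symmetrization in a normed plane}
The curvature method of Melnikov and Verdera \cite{Me,MeV} expands the square of a singular integral as a triple integral, and sums over the permutations of the three points. The sum is non-negative for the Cauchy kernel, for its real and imaginary parts, and for the kernels in \cite{CMPT}. For the Huovinen kernel with $k\geq3$ it changes sign.\footnote{Indeed, $L^2$-boundedness of the Huovinen transform need not imply rectifiability \cite{JN}. Other kernels with sign-changing permutations are treated in \cite{CMT}.} Two observations allow us to symmetrize nonetheless.

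The first is that there is a \emph{norm} $N$ on $\C=\R^2$ such that
$$\Im K(z)=\frac{\Im z}{N(z)^2}$$
in a double cone around the real axis. The second is that the kernel on the right has non-negative permutations, just by the triangle inequality. Moreover, if it is smoothed at an arbitrary variable scale $\Phi$, by replacing $N(x-y)^2$ with $N(x-y)^2+\Phi(x)^2+\Phi(y)^2$, then the sum over permutations gains an explicit non-negative term. This term detects the slope of the measure at the scale $\Phi$, and it supplies the only lower bound that we need (Proposition \ref{three}).

Smoothing a kernel by a Lipschitz function is an idea of Nazarov, Treil and Volberg \cite{NTV}, who add $\Phi(x)\Phi(y)$ to the denominator. The extra term is a relative of the density term in the Tolsa--Verdera identity for the Cauchy transform \cite{TV}. The idea of controlling the turning of a measure through the normal component of its transform comes from \cite{To2,JM3}.

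\subsection{A local statement}
We shall prove the theorem in the following form.

\begin{thm}\label{localthm}
Let $\mu$ be a finite Borel measure on $\C$, and let $S$ be a Borel set with $\mu(S)>0$ at every point of which \eqref{density} and \eqref{pv} hold. Then $\mu(S\cap\Gamma)>0$ for some Lipschitz graph $\Gamma$.
\end{thm}

To deduce Theorem \ref{PVthm}, take a countable union of Lipschitz graphs of largest possible $\mu$-measure. By Theorem \ref{localthm}, its complement is $\mu$-null.

\subsection{An outline of the proof}
The two observations are proved in Section \ref{symmetrization}. Section \ref{toolbox} contains the few facts about blow-ups that we require. In Section \ref{mainsec} we zoom in on a ball where $\mu$ is close to a horizontal line, and where the imaginary parts of the truncated transforms are small.

If no Lipschitz graph carries any mass, then almost every point sees another one in a direction that is not too close to horizontal. In Section \ref{stopping} we stop at the largest scale at which this happens, and let $\Phi$ be $\eta$ times the regularized stopping scale. At the stopping scale the measure resembles a tilted line, so the smoothed transform has $L^2$ norm bounded below, independently of $\eta$ (Section \ref{lowersec}). Above the stopping scale only nearly horizontal directions matter, so the smoothed transform is within $O(\eta)$ of the imaginary part of a truncated Huovinen transform (Section \ref{uppersec}). For small $\eta$ these two facts are incompatible.

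The two main obstacles in \cite{JM3} do not arise. Variations in density are harmless, because Proposition \ref{three} holds for every measure. Spikes (unions of concurrent lines) do not occur at the stopping scales, because they do not fit in a narrow cone.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
\begin{itemize}
\item We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $k$, and $a\approx b$ if $a\lesssim b\lesssim a$.
\item Measures are non-negative, Borel and locally finite. The length measure is $\HH^1$.
\item Balls $B=B(x,r)$ are open, $\overline B(x,r)$ is the closed ball, and $\lambda B=B(x,\lambda r)$.
\item A Lipschitz graph is a rotated copy of the graph of a Lipschitz function $\R\to\R$.
\item $\mu_n\wto\nu$ denotes weak convergence, tested against continuous functions of compact support.
\item The rescaled measure $\mu_{x,r}$ is given by $\mu_{x,r}(Y)=\mu(x+rY)/r$.
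\item For $0<s<t$, set
$$T_{s,t}\mu(x)=\int_{s<|x-y|\leq t}K(x-y)\,d\mu(y).$$
Then $T_{s,t}(\mu_{x,r})(z)=T_{rs,rt}\mu(x+rz)$. A rotation of the plane multiplies $T_{s,t}$ by a constant of modulus one.
\end{itemize}

\subsection{Standard facts}
The following can be found in Chapters 1, 2 and 14 of \cite{M1}.
\begin{itemize}
\item Weak convergence is metrizable, and a sequence of measures that is bounded on each ball has a weakly convergent subsequence. In the limit, mass is lower semicontinuous on open sets and upper semicontinuous on compact sets.
\item (Covering lemma.) A family of balls with bounded radii has a countable disjoint subfamily $\{B_j\}$ such that $\bigcup_j5B_j$ contains every ball of the family.
\item (Differentiation theorem.) If $f\in L^1_{\rm loc}(\mu)$, then $\mu$-almost every point is a Lebesgue point of $f$ with respect to $\mu$.
\item (Maximal theorem.) For every measure $\sigma$ on $\C$, the operator
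$$M_\sigma g(x)=\sup_{r>0}\frac1{\sigma(B(x,r))}\int_{B(x,r)}|g|\,d\sigma\qquad(0/0=0)$$
is bounded in $L^2(\sigma)$, with an absolute bound.
\end{itemize}

\section{The symmetrization inequality}\label{symmetrization}

\begin{lemma}\label{norm}
There are a norm $N$ on $\C=\R^2$ and a number $0<\alpha\leq\frac1{16(k+1)}$, depending only on $k$, such that
$$\Im K(z)=\frac{\Im z}{N(z)^2}\quad\text{for all non-zero $z$ in }\ \cone:=\{z:|\Im z|\leq2\alpha|z|\}.$$
\end{lemma}

\begin{proof}
For small real $s$, define $q(s)>0$ by
$$q(s)^2=\frac{s}{\Im K(1+is)}=\frac{(1+s^2)^{(k+1)/2}}{k-\binom k3s^2+\cdots}=\frac1k\Bigl(1+\frac{k^2+5}{6}s^2+\cdots\Bigr).$$
Then $q$ is smooth and even near $0$, and $q''(0)>0$. Choose $s_0>0$ so small that $q''(s)>0$ and $q(s)+q'(s)(t-s)>0$ for all $s,t\in[-s_0,s_0]$, and put
$$N(u+iv)=\max_{|s|\leq s_0}\bigl|q(s)u+q'(s)(v-su)\bigr|\qquad(u,v\in\R).$$
This is a seminorm, and the choices $s=0$ and $s=s_0$ show that it is a norm. A convex function is the maximum of its tangents, so $N(1+it)=q(t)$ for $|t|\leq s_0$. The required identity therefore holds at these points $1+it$. Both of its sides are odd and homogeneous of degree $-1$, so it holds whenever $z\neq0$ and $|\Im z|\leq s_0|\Re z|$. Any small enough $\alpha$ will now do.
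\end{proof}

We fix $N$, $\alpha$ and $\cone$ from now on. Note that $N(z)\approx|z|$.

\begin{prop}\label{three}
Let $\sigma$ be a compactly supported measure, let $\Phi:\C\to(0,\infty)$ be continuous, and set
\begin{equation}\label{defU}
\begin{gathered}
D(x,y)=N(x-y)^2+\Phi(x)^2+\Phi(y)^2,\\
U(x)=\int\frac{\Im(x-y)}{D(x,y)}\,d\sigma(y).
\end{gathered}
\end{equation}
Then
$$\int U^2\,d\sigma\geq\iiint\frac{\Phi(x)^2\,|\Im(y-z)|^2}{D(x,y)D(y,z)D(z,x)}\,d\sigma(x)\,d\sigma(y)\,d\sigma(z).$$
\end{prop}

\begin{proof}
Expanding the square and permuting the variables cyclically gives
$$\int U^2\,d\sigma=\frac13\iiint\frac{Q(x,y,z)}{D(x,y)D(y,z)D(z,x)}\,d\sigma(x)\,d\sigma(y)\,d\sigma(z),$$
where $Q=\sum_{\rm cyc}\Im(x-y)\,\Im(x-z)\,D(y,z)$. So it is enough to show that
\begin{equation}\label{pointwise}
Q(x,y,z)\geq\sum_{\rm cyc}\Phi(x)^2|\Im(y-z)|^2.
\end{equation}
Both sides are symmetric in the three points, so we may assume that $s=\Im(y-x)$ and $t=\Im(z-y)$ are non-negative. Then
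$$Q=s(s+t)D(y,z)-st\,D(z,x)+t(s+t)D(x,y).$$
The terms containing $\Phi$ add up to $t^2\Phi(x)^2+(s+t)^2\Phi(y)^2+s^2\Phi(z)^2$, which is the right side of \eqref{pointwise}. Put $a=N(y-z)$ and $b=N(x-y)$. Since $N(z-x)\leq a+b$, the other terms add up to at least\footnote{This is a degenerate case of the Neuberg--Pedoe inequality for two triangles.}
\[s(s+t)a^2-st(a+b)^2+t(s+t)b^2=(sa-tb)^2\geq0.\qedhere\]
\end{proof}

\section{Symmetric measures tool box}\label{toolbox}

The next notion goes back to Mattila \cite{M}. For brevity we include a growth condition in it.

\begin{definition}
For a measure $\nu$, let $Z(\nu)$ be the set of $z\in\C$ such that
$$\int K(z-w)\,\psi(|z-w|)\,d\nu(w)=0\quad\text{for all }\psi\in C^1_c(0,\infty).$$
We call $\nu$ \emph{symmetric} if $\supp(\nu)\subset Z(\nu)$ and $\nu(B(z,r))\leq r$ for all $z\in\supp(\nu)$ and $r>0$.
\end{definition}

A symmetric measure has no atoms, and $\nu(B(z,r))\leq2r$ for all $z\in\C$. By dominated convergence,
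\begin{equation}\label{radial}
\int(z-w)^k\,W(z-w)\,d\nu(w)=0\quad\text{for }z\in Z(\nu),
\end{equation}
whenever $W$ is smooth and radial and the integral converges absolutely.

The first lemma below is the usual compactness argument of \cite{M,JM1}. The other two could be read off from the classification in \cite{H,JM1}, but they are much easier than it, and we prove them directly.\footnote{Real analyticity and the Fourier transform are applied to symmetric measures in \cite{JM1}. Expanding the symmetry condition at large scales, as in Lemma \ref{rigid}, is a device of \cite{M,MP,H}.}

\begin{lemma}\label{compact}
Let $\mu_n$ be measures, and $F_n$ closed sets containing $0$, with $\mu_n(B(x,r))\leq r$ for $x\in F_n$ and $r>0$. Suppose that, for every $R>0$,
$$\mu_n(B(0,R)\setminus F_n)\to0\quad\text{and}\quad\sup_{x\in F_n,\ 0<s<R}|T_{s,R}\mu_n(x)|\to0.$$
Then a subsequence of $\mu_n$ converges weakly to a symmetric measure $\nu$, and
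$$\supp(\nu)\subset F_\infty\subset Z(\nu),$$
where $F_\infty$ is the set of cluster points of sequences $z_n\in F_n$ indexed by this subsequence.
\end{lemma}

\begin{proof}
Since $\mu_n(B(0,R))\leq R$, we may assume that $\mu_n\wto\nu$. A ball of positive $\nu$-measure meets $F_n$ for all large $n$, so $\supp(\nu)\subset F_\infty$. Now let $z_n\in F_n$ tend to $z$ along a subsequence. Then $\nu(B(z,r))\leq\lim(r+|z-z_n|)=r$. For $\psi\in C^1_c(0,R)$, Fubini's theorem gives
$$\int K(z_n-w)\psi(|z_n-w|)\,d\mu_n(w)=\int_0^R\psi'(s)\,T_{s,R}\mu_n(z_n)\,ds\to0,$$
and so $z\in Z(\nu)$.
\end{proof}

\begin{lemma}\label{tangent}
If $\nu\neq0$ is symmetric, then there are $b\in\C$, $c>0$ and a line $L$ through $0$ such that $\nu_{b,s}\wto c\HH^1|_L$ as $s\to0$.
\end{lemma}

\begin{proof}
The function $u(z)=\int e^{-|z-w|^2}d\nu(w)$ is positive, bounded and real analytic. By \eqref{radial}, $g=\bar\partial^ku$ vanishes on $\supp(\nu)$. If $g$ vanished identically, then the Fourier transform of $u$ would be supported at the origin, so $u$ would be a bounded polynomial, hence a positive constant. This is impossible, as the integral of $u$ over $B(0,R)$ is $O(R)$.

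Thus every zero of $g$ has finite order, and so belongs to one of the sets $\{v=0,\ \nabla v\neq0\}$, where $v$ runs over the partial derivatives of $\Re g$ and $\Im g$ of all orders $\geq0$. By the implicit function theorem, countably many smooth arcs cover $\supp(\nu)$. Take such an arc $\gamma$ with $\nu(\gamma)>0$. The growth condition implies that $\nu|_\gamma=f\HH^1|_\gamma$ with $f$ bounded. By the differentiation theorem, $f$ has a Lebesgue point $b$ interior to $\gamma$ with $f(b)>0$ and $\nu(B(b,s)\setminus\gamma)=o(s)$. The conclusion holds with $c=f(b)$ and with $L$ parallel to the tangent to $\gamma$ at $b$.
\end{proof}

\begin{lemma}\label{rigid}
If $\nu\neq0$ is symmetric and $\supp(\nu)\setminus\cone$ is bounded, then $Z(\nu)$ is a line $L$, and $\nu=c\HH^1|_L$ for some $c>0$.
\end{lemma}

\begin{proof}
For $R\geq1$, set
$$W_R(z)=\Bigl(1+\frac{|z|^2}{R^2}\Bigr)^{-k-1}\quad\text{and}\quad H_R(z)=z^kW_R(z).$$
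By \eqref{radial}, $H_R*\nu=0$ on $Z(\nu)$. Uniformly in $R$, we have
\begin{equation}\label{derivs}
|\nabla^jH_R(z)|\lesssim(1+|z|)^{k-j}W_R(z),\qquad j=1,2.
\end{equation}

We first claim that
$$\Lambda_R:=\int(1+|w|)^{k-1}W_R(w)\,d\nu(w)\to\infty\quad\text{as }R\to\infty.$$
If not, then $(1+|w|)^{k-1}\in L^1(\nu)$ by monotone convergence. Fix $z_0\in Z(\nu)$. By \eqref{derivs} and dominated convergence, we may let $R\to\infty$ in $H_R*\nu(z)-H_R*\nu(z_0)$, and obtain
$$\int\bigl[(z-w)^k-(z_0-w)^k\bigr]\,d\nu(w)=0\quad\text{for }z\in Z(\nu).$$
The left side is a polynomial in $z$ with leading term $\nu(\C)z^k$. So $Z(\nu)$ is finite, which is absurd because $\nu$ has no atoms.

Next, let $\partial_2$ denote the derivative in the imaginary direction. Since $k-1$ is even and $\alpha\leq\frac1{16(k+1)}$, for $z\in\cone$ we have
\begin{align*}
\partial_2\Im H_R(z)&=\Bigl[k\,\Re(z^{k-1})-2(k+1)\frac{\Im z\cdot\Im(z^k)}{R^2+|z|^2}\Bigr]W_R(z)\\
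&\geq\tfrac12|z|^{k-1}W_R(z).
\end{align*}
Put $u_R=\Im H_R*\nu$. Any fixed bounded set contributes $O(1)$ both to $\partial_2u_R(0)$ and to $\Lambda_R$. Together with \eqref{derivs}, this shows that $|\nabla u_R(0)|\approx\Lambda_R$ for large $R$. On the other hand, \eqref{derivs} and the claim give
$$|\nabla^2u_R|=O\Bigl(\int(1+|w|)^{k-2}W_R(w)\,d\nu(w)\Bigr)=o(\Lambda_R),$$
uniformly on bounded sets. Hence, for $z,z'\in Z(\nu)$,
$$0=u_R(z)-u_R(z')=\langle\nabla u_R(0),z-z'\rangle+o(\Lambda_R).$$
Fix a cluster point $v\neq0$ of $\nabla u_R(0)/\Lambda_R$ as $R\to\infty$. Then $\langle v,z-z'\rangle=0$ for all $z,z'\in Z(\nu)$, so $Z(\nu)$ lies in a line $L$.

For a measure on $L$, the condition $z\in Z(\nu)$ says that $\nu$ is invariant under $w\mapsto2z-w$. So $\nu$ is invariant under translation by $2(z-z')$ for all $z,z'\in\supp(\nu)$. As $\supp(\nu)$ has no isolated points, these translations generate a dense group of translations of $L$. Therefore $\nu=c\HH^1|_L$, and $L=\supp(\nu)\subset Z(\nu)\subset L$.
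\end{proof}

\section{The Main Lemma and the proof of Theorem \ref{localthm}}\label{mainsec}

\begin{mainlemma}\label{main}
For every $m>0$ there is $\eps>0$ with the following property. Let $\sigma$ be a measure supported in $\overline B(0,1)$, and let $F\subset\overline B(0,1)$ be a compact set, such that
\begin{itemize}
\item[(a)] $\sigma(F)\geq m$, $\sigma(\C\setminus F)\leq\eps$, and $|\Im x|\leq\eps$ for $x\in F$,
\item[(b)] $\sigma(B(x,r))\leq r$ for $x\in F$ and $r>0$,
\item[(c)] $|T_{s,t}\sigma(x)|\leq\eps+t$ for $x\in F$ and $0<s<t$,
\item[(d)] $|\Im T_{s,t}\sigma(x)|\leq\eps$ for $x\in F$ and $0<s<t$.
\end{itemize}
Then $\sigma(F\cap\Gamma)>0$ for some Lipschitz graph $\Gamma$.
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{localthm}]
Since $\mu$ is finite, $\sup_{r>0}\mu(B(x,r))/r<\infty$ on $S$. After multiplying $\mu$ by a constant and applying Egorov's theorem, we find a compact set $S_0\subset S$ with $\mu(S_0)>0$ such that $\mu(B(x,r))\leq r$ for $x\in S_0$ and $r>0$, and
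\begin{equation}\label{uniform}
\sup_{x\in S_0,\ 0<s<t<\rho}|T_{s,t}\mu(x)|\to0\quad\text{as }\rho\to0.
\end{equation}
By the differentiation theorem, there is $a\in S_0$ with $\mu(B(a,r)\setminus S_0)=o(r)$. By \eqref{density}, there are $t_n\to0$ with $\inf_n\mu(B(a,t_n))/t_n>0$. Lemma \ref{compact}, applied with the sets $(S_0-a)/t_n$, shows that along a subsequence $\mu_{a,t_n}\wto\nu$, where $\nu\neq0$ is symmetric. Take $b$, $c$ and $L$ from Lemma \ref{tangent}, and rotate the plane so that $L=\R$.

For each fixed $s>0$ we have $\mu_{a+t_nb,\,t_ns}\wto\nu_{b,s}$, while the same rescalings of $\mu|_{\C\setminus S_0}$ tend to zero. A diagonal choice therefore provides points $a_n$ and radii $R_n\to0$ for which $\mu_n=\mu_{a_n,R_n}$ and $S_n=(S_0-a_n)/R_n$ satisfy
$$\mu_n\wto c\HH^1|_\R\quad\text{and}\quad\mu_n(B(0,4)\setminus S_n)\to0.$$
Choose $\tau_n\to0$ so slowly that $Y_n=\{y\in B(0,4):|\Im y|>\tau_n^2\}$ satisfies $\mu_n(Y_n)\to0$. With $\chi(y)=\max(1-|y|,0)$, set
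$$\sigma_n=\chi\mu_n\quad\text{and}\quad F_n=\bigl(S_n\cap\overline B(0,1)\bigr)\setminus Y_n.$$
Let $m=c/2$, and take $\eps$ from the Main Lemma. We check that $(\sigma_n,F_n)$ satisfies (a)--(d) for large $n$.

Condition (a) holds because $\sigma_n(\C)\to c$ and $\sigma_n(\C\setminus F_n)\to0$, and (b) is clear. In (c) and (d) we may assume that $t\leq2$. For $x\in F_n$,
$$T_{s,t}\sigma_n(x)=\chi(x)T_{s,t}\mu_n(x)+\int_{s<|x-y|\leq t}K(x-y)\bigl(\chi(y)-\chi(x)\bigr)\,d\mu_n(y).$$
The first term tends to zero uniformly, by \eqref{uniform}. The integral has modulus at most $\mu_n(\overline B(x,t))\leq t$, which gives (c). Since $|\Im K(z)|\leq k|\Im z|/|z|^2$, its imaginary part is bounded in modulus by $k$ times
$$\int_{\overline B(x,2)}\frac{|\Im(x-y)|}{|x-y|}\,d\mu_n(y)\leq\mu_n(Y_n)+\mu_n(B(x,\tau_n))+2\tau_n\,\mu_n(\overline B(x,2)).$$
This is at most $\mu_n(Y_n)+5\tau_n$, which gives (d).

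So $\sigma_n(F_n\cap\Gamma)>0$ for some $n$ and some Lipschitz graph $\Gamma$. Undoing the rescaling completes the proof.
\end{proof}

\section{The stopping scales for the proof of the Main Lemma}\label{stopping}

For the rest of the paper we assume that the Main Lemma fails for some $m>0$. There is then a sequence of pairs $(\sigma_n,F_n)$, satisfying (a)--(d) with $\eps=\eps_n\to0$, such that $\sigma_n(F_n\cap\Gamma)=0$ for every Lipschitz graph $\Gamma$. We take $n$ large and usually omit it from the notation. The symbols $o(1)$, $\liminf$ and $\limsup$ refer to $n\to\infty$. From (b) we get $\sigma(\C)\leq2$ and
\begin{equation}\label{growth}
\sigma(B(x,t))\leq t+\dist(x,F)\quad\text{for all }x\in\C\text{ and }t>0.
\end{equation}

\subsection{The stopping balls}
For $x\in F$, define
$$r(x)=\max\bigl\{|x-y|:\ y\in F,\ |\Im(x-y)|\geq\alpha|x-y|\bigr\}.$$
By (a), $0\leq r(x)\leq2\eps/\alpha$. Distinct points $x,y$ of the set $\{r=0\}$ satisfy $|\Im(x-y)|<\alpha|x-y|$. This set therefore lies on a Lipschitz graph $\Gamma$, and $\sigma(F\cap\Gamma)=0$ by assumption. Put
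$$E=\bigl\{x\in F\setminus\Gamma:\ M_\sigma\one_{\C\setminus F}(x)\leq\eps^{1/4}\bigr\}.$$
The maximal theorem and Chebyshev's inequality give $\sigma(\C\setminus E)\lesssim\sqrt\eps$.

Apply the covering lemma to the balls $B(x,r(x))$, $x\in E$, and keep a large enough finite subfamily. We obtain finitely many disjoint balls $B_j=B(x_j,r_j)$, with $x_j\in E$ and $r_j=r(x_j)>0$, such that
\begin{equation}\label{Gbig}
G=E\cap\bigcup_j5B_j\quad\text{satisfies}\quad\sigma(\C\setminus G)=o(1).
\end{equation}

\subsection{Regularization}
In the manner of \cite{DS,L}, set
$$h(x)=\min_j\bigl(r_j+|x-x_j|\bigr),\qquad x\in\C.$$
This function is positive and $1$-Lipschitz, $h\geq\dist(\cdot,F)$, and $h\lesssim\eps$ on $G$. Since the balls are disjoint, $h(x_j)=r_j$. Put $A=4/\alpha$.

\begin{lemma}\label{geometry}
We have $\sum_jr_j\leq4$. Also, if $x,y\in\C$ satisfy $|x-y|\geq Ah(x)$ and $x-y\notin\cone$, then $\dist(y,F)\geq|x-y|/A$.
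\end{lemma}

\begin{proof}
For $i\neq j$ we have $|x_i-x_j|\geq r_i+r_j>r(x_j)$. Hence $|\Im(x_i-x_j)|<\alpha|x_i-x_j|$, and so $|\Re(x_i-x_j)|\geq(r_i+r_j)/2$. The open intervals with centres $\Re x_j$ and lengths $r_j$ are thus disjoint, and they lie in $[-2,2]$.

For the second assertion, let $d=|x-y|$, and choose $j$ with $r_j+|x-x_j|=h(x)\leq\alpha d/4$. Suppose that some $y'\in F$ has $|y-y'|<\alpha d/4$. Then $x_j-y'$ differs from $x-y$ by less than $\alpha d/2$, so
$$|\Im(x_j-y')|>\tfrac32\alpha d\geq\alpha|x_j-y'|\quad\text{and}\quad|x_j-y'|>d/2>r_j.$$
This contradicts the definition of $r(x_j)$.
\end{proof}

\subsection{Flatness at the stopping scales}

\begin{lemma}\label{flat}
Let $\xi_n\in G_n$ and $s_n=h_n(\xi_n)$. Every subsequence of $(\sigma_n)_{\xi_n,s_n}$ has a further subsequence converging weakly to $c\HH^1|_{e\R}$, for some $c\geq0$ and $e\in\C$ with $|e|=1$. If $c>0$ and each $\xi_n$ is the centre of a stopping ball, then $|\Im e|\geq\alpha$.
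\end{lemma}

\begin{proof}
Lemma \ref{compact} applies to these measures and the sets $(F_n-\xi_n)/s_n$. Indeed, by the definition of $E$ and by (c), the two quantities in its hypothesis are at most $\eps_n^{1/4}R$ and $\eps_n+s_nR$, and $s_n\to0$. Let $\nu$ and $F_\infty$ be as in that lemma. If $\nu=0$, take $c=0$. Otherwise, note that $F_\infty\subset\cone\cup\overline B(0,A)$ by Lemma \ref{geometry}. Lemma \ref{rigid} then yields $\nu=c\HH^1|_L$, where $L=Z(\nu)$ contains $F_\infty$. In particular $0\in L$.

If $\xi_n$ is the centre of a stopping ball, then $s_n=r(\xi_n)$, so $(F_n-\xi_n)/s_n$ contains a point $e_n$ with $|e_n|=1$ and $|\Im e_n|\geq\alpha$. A cluster point of the $e_n$ belongs to $F_\infty\subset L$.
\end{proof}

Now fix $\eta\in(0,1/4)$, independent of $n$. Set
$$\Phi=\eta h,$$
and define $D$ and $U$ by \eqref{defU}. We write $\|\cdot\|$ for the norm of $L^2(\sigma)$. Terms denoted by $o(1)$ may depend on $\eta$, but implicit constants do not.

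\section{The lower bound}\label{lowersec}

\begin{prop}\label{lower}
We have $\liminf\|U\|^2\gtrsim m^4$.
\end{prop}

\begin{proof}
Consider the open set
$$\Delta=\bigl\{(x,y,z)\in\C^3:\ |x|<\tfrac14,\ |y-x|<\eta,\ |z-x|<\eta\bigr\},$$
and put
$$I_j=\eta^{-4}\int_\Delta|\Im(y-z)|^2\,d(\sigma_{x_j,r_j})^{\otimes3}.$$
The images of $\Delta$ under the maps $w\mapsto x_j+r_jw$, applied in each coordinate, lie in the disjoint sets $(\frac12B_j)^3$. Since $h\approx r_j$ on $\frac12B_j$, the quantities $\Phi(x)^2$, $D(x,y)$, $D(y,z)$ and $D(z,x)$ are all comparable to $(\eta r_j)^2$ on the $j$-th image. Proposition \ref{three} and a change of variables give
\begin{equation}\label{sumI}
\|U\|^2\gtrsim\sum_jr_jI_j.
\end{equation}

Call $j$ \emph{heavy} if $\sigma(5B_j)\geq mr_j/8$. Since $\sum_jr_j\leq4$, the remaining balls $5B_j$ have total measure at most $m/2$. So (a), (b) and \eqref{Gbig} imply that
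\begin{equation}\label{heavy}
5\sum_{j\text{ heavy}}r_j\geq\sum_{j\text{ heavy}}\sigma(5B_j)\geq\frac m2-o(1).
\end{equation}

For each large $n$, pick a heavy index $j=j(n)$ with the smallest $I_j$. Pass to a subsequence along which $I_{j(n)}$ tends to its lower limit. By Lemma \ref{flat}, we may also assume that $\sigma_{x_j,r_j}\wto c\HH^1|_{e\R}$. The limit gives mass $10c\geq m/8$ to $\overline B(0,5)$, and therefore $|\Im e|\geq\alpha$. The product measures converge weakly as well, and $\Delta$ is open, so
$$\liminf I_{j(n)}\geq\frac{c^3\alpha^2}{2\eta^4}\int_{-\eta}^\eta\int_{-\eta}^\eta(s-t)^2\,ds\,dt=\frac43c^3\alpha^2\gtrsim m^3.$$
Combining this with \eqref{sumI} and \eqref{heavy} proves the proposition.
\end{proof}

\section{The comparison with the Huovinen transform}\label{uppersec}

\begin{prop}\label{upper}
We have $\limsup\|U\|\lesssim\eta$.
\end{prop}

Two of the error terms will be controlled by the operator
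$$Pg(x)=\int p(x,y)g(y)\,d\sigma(y),\qquad p(x,y)=\frac{\Phi(x)}{|x-y|^2+\Phi(x)^2},$$
and by its adjoint $P^*$. We estimate them by the classical duality argument for Marcinkiewicz integrals. Let $\omega=\one_F+\eta^{-1}\one_{\C\setminus F}$. By (a),
\begin{equation}\label{omega}
\|\omega\one_{\C\setminus F}\|=o(1)\quad\text{and}\quad\|\omega\|\leq\sqrt2+o(1).
\end{equation}

\begin{lemma}\label{poisson}
We have $\|P1\|\lesssim\|\omega\|$, and $\|P^*\one_Y\|\lesssim\|\omega\one_Y\|$ for every Borel set $Y$.
\end{lemma}

\begin{proof}
Since $\dist(x,F)\leq\Phi(x)/\eta$, the bound \eqref{growth} shows that $\sigma(B(x,t))\leq2\omega(x)t$ for $t\geq\Phi(x)$. Hence, for $g\geq0$,
$$Pg(x)\lesssim\sum_{l\geq0}\frac{4^{-l}}{\Phi(x)}\int_{B(x,2^l\Phi(x))}g\,d\sigma\lesssim\omega(x)M_\sigma g(x).$$
Taking $g=1$ gives the first estimate. The second follows from the maximal theorem, because
\[\int g\,P^*\one_Y\,d\sigma=\int_YPg\,d\sigma\lesssim\|\omega\one_Y\|\,\|M_\sigma g\|\lesssim\|\omega\one_Y\|\,\|g\|.\qedhere\]
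\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix a smooth non-decreasing function $\Psi$ that vanishes on $[0,A]$ and equals $1$ on $[2A,\infty)$. Writing $z=x-y$, we split the kernel $\Im z/D(x,y)$ into the sum of
\begin{align*}
\kappa_1(x,y)&=\frac{\Im z}{D(x,y)}-\frac{\Im z}{N(z)^2+2\Phi(x)^2},\\
\kappa_2(x,y)&=\frac{\Im z}{N(z)^2+2\Phi(x)^2}-\Psi\Bigl(\frac{|z|}{h(x)}\Bigr)\frac{\Im z}{N(z)^2},\\
\kappa_3(x,y)&=\Psi\Bigl(\frac{|z|}{h(x)}\Bigr)\Bigl[\frac{\Im z}{N(z)^2}-\Im K(z)\Bigr],\\
\kappa_4(x,y)&=\Psi\Bigl(\frac{|z|}{h(x)}\Bigr)\Im K(z).
\end{align*}
Then $U=U_1+U_2+U_3+U_4$, where $U_i(x)=\int\kappa_i(x,y)\,d\sigma(y)$.

\medskip
\textbf{The term $U_1$.} As $\Phi$ is $\eta$-Lipschitz,
$$|\Phi(x)^2-\Phi(y)^2|\leq\eta|z|\bigl(\Phi(x)+\Phi(y)\bigr).$$
It follows that
$$|\kappa_1(x,y)|\lesssim\eta\,\frac{\Phi(x)+\Phi(y)}{D(x,y)}\lesssim\eta\bigl(p(x,y)+p(y,x)\bigr).$$
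Lemma \ref{poisson} and \eqref{omega} give $\|U_1\|\lesssim\eta+o(1)$.

\medskip
\textbf{The term $U_2$.} We have $U_2(x)=-\int\varphi\,d\sigma_{x,h(x)}$, where
$$\varphi(w)=\frac{\Im w}{N(w)^2+2\eta^2}-\Psi(|w|)\frac{\Im w}{N(w)^2}.$$
This function is odd, continuous, independent of $n$, and $O(|w|^{-3})$ at infinity. By \eqref{growth}, $\sigma_{x,h(x)}(B(0,R))\leq R+1$ for all $x$ and $R$. So $|U_2|\leq C(\eta)$ everywhere, and the part of the integral over $|w|>R$ tends to zero as $R\to\infty$, uniformly in $x$ and $n$. We may therefore pass to weak limits in the integral.

Given any points $\xi_n\in G_n$, Lemma \ref{flat} shows that all these limits have the form $c\HH^1|_{e\R}$. The odd function $\varphi$ has integral zero against such a measure. Thus $\sup_G|U_2|=o(1)$, and \eqref{Gbig} yields $\|U_2\|=o(1)$.

\medskip
\textbf{The term $U_3$.} If $\kappa_3(x,y)\neq0$, then $|z|\geq Ah(x)$, and $z\notin\cone$ by Lemma \ref{norm}. By Lemma \ref{geometry}, $y\notin F$ and
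$$|z|/A\leq h(y)\leq h(x)+|z|\leq2|z|.$$
In this case $p(y,x)\gtrsim\eta/|z|$, whereas $|\kappa_3(x,y)|\lesssim1/|z|$. Hence $|U_3|\lesssim\eta^{-1}P^*\one_{\C\setminus F}$, and $\|U_3\|=o(1)$ by Lemma \ref{poisson} and \eqref{omega}.

\medskip
\textbf{The term $U_4$.} We have $U_4(x)=V_{h(x)}(x)$, where
\begin{align*}
V_t(x)&=\int\Psi\Bigl(\frac{|x-y|}{t}\Bigr)\Im K(x-y)\,d\sigma(y)\\
&=\int_A^{2A}\Psi'(s)\int_{|x-y|>st}\Im K(x-y)\,d\sigma(y)\,ds.
\end{align*}
By (d), $|V_t|\leq\eps$ on $F$ for every $t>0$. For arbitrary $x$, let $t=h(x)$, and pick $x'\in F$ with $|x-x'|\leq t$. The gradient of $\Psi(|z|/t)\Im K(z)$ has modulus $\lesssim(t+|z|)^{-2}$, so (b) gives
$$|V_t(x)-V_t(x')|\lesssim\int\frac{t}{(t+|x'-y|)^2}\,d\sigma(y)\lesssim1.$$
Thus $|U_4|\leq\eps$ on $F$, and $|U_4|\lesssim1$ everywhere. By (a), $\|U_4\|=o(1)$.

\medskip
Adding the four estimates completes the proof.
\end{proof}

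\section{The contradiction: The proof of the Main Lemma}

\begin{proof}[Proof of Main Lemma \ref{main}]
If the Main Lemma failed for some $m>0$, then Propositions \ref{lower} and \ref{upper} would give $m^4\lesssim\eta^2$ for every $\eta\in(0,1/4)$, with a constant depending only on $k$. This is false for small $\eta$.
\end{proof}

\end{document}
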